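# Beyond the Spinodal: A Resonant $p$-Wave Window for Microwave-Shielded Polar Molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

Correlated calculations limit the chiral $p$-wave gap of two-dimensional microwave-shielded molecules to about $0.04\,\varepsilon_F$, because stronger attraction destabilizes the homogeneous fluid. Here we show that the same universal interaction has a second pairing window, to which this limit does not apply. It lies just below the first field-linked resonance and admits an expansion in $1/s$, where $s\simeq\ln(1/k_F\sigma)$ and $\sigma$ is the interaction length. We solve the four-body renormalization-group flow across a super-Efimov trimer threshold. For any four-body parameter, the flow confines the dimer–dimer coupling to a small disk around a universal repulsive value. In density ranges that recur periodically in $\ln s$, the superfluid therefore has no spinodal, recombination is strongly suppressed, and the optimal gap is $\varepsilon_F/\sqrt{2s}$ at leading order. At least one such range meets $25\le s\le110$. There the gap is $0.07$–$0.14\,\varepsilon_F$ at leading order and remains above $0.05\,\varepsilon_F$ after the leading fluctuation correction. The gain concerns $\Delta/\varepsilon_F$: the expansion is controlled only at densities far below those of present experiments.

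## I. Introduction

The weak-pairing $p_x\pm ip_y$ superfluid carries Majorana modes on its vortices [1], and microwave-dressed polar molecules can supply the attraction needed to form it [2,3]. Microwave shielding has produced a degenerate molecular Fermi gas [4], as well as field-linked resonances and bound pairs of molecules [5]. How large a gap such a gas can support has thus become a quantitative question.

Shi [6] recently addressed this question for the universal quasi-two-dimensional interaction

$$
V(\rho)=\frac{\hbar^2\bar C_0}{2M\sigma^2}\left[-\left(\frac{\sigma}{\rho}\right)^3+\frac12\left(\frac{\sigma}{\rho}\right)^6\right].\tag{1}
$$

Fermi-hypernetted-chain theory gives a maximal gap of $0.036$–$0.037\,\varepsilon_F$, reached at a spinodal near $k_F\sigma=0.7$ and $\bar C_0=3.57$. Neural quantum states subsequently gave finite-size gaps of about $0.04\,\varepsilon_F$ [7]. At low density and away from resonance, the gap is exponentially small in $1/k_F\sigma$ [2,3].

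Mean-field theory has long predicted stronger pairing near a $p$-wave resonance [8,9], but the stability of that state has remained unsettled. Jiang and Zhou found a two-loop instability and noted that a resummation of higher loops was needed [10]. Gaussian fluctuation theory instead gives a stable superfluid, while leaving open the role of trimers [11]. A dimensional estimate suggests decay at a rate of order $\varepsilon_F$ [12]. Moreover, Nishida, Moroz, and Son showed that the resonance supports infinitely many trimers, the super-Efimov states [13].

Here we include these few-body correlations in the many-body problem. We start from the flow equations of Ref. [13], and our leading-order gap is the mean-field one [8]. The new results are the stability criterion in terms of the running couplings, a parameter-free bound on these couplings, the resulting suppression of recombination, and the leading fluctuation correction to the gap. Together they give the low-density optimum of Eq. (1) and show that it exceeds the values of Refs. [6,7]. The many-body results are asymptotic expansions in effective field theory, rather than rigorous inequalities at finite $s$.

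The paper is organized as follows. Section II develops the low-energy theory. Section III locates the resonance of Eq. (1) and constructs the phase diagram. Section IV treats losses and microwave parameters, and Sec. V summarizes the results.

## II. Low-energy theory of resonant pairing

We set $\hbar=M=1$, so that the density is $n=k_F^2/4\pi=\varepsilon_F/2\pi$. We call a pair of molecules a dimer and a bound state of three molecules a trimer.

Near a resonance in the $m=\pm1$ channels, the most general Hamiltonian density containing relevant and marginal operators is [13]

$$
\begin{aligned}
\mathcal H={}&-\tfrac12\psi^\dagger\nabla^2\psi+\sum_{a=\pm}\phi_a^\dagger\left(\nu-\tfrac14\nabla^2\right)\phi_a
-g\sum_a\left[\phi_a^\dagger\psi(-i\nabla_a)\psi+{\rm H.c.}\right]\\
&-v_3\sum_a\psi^\dagger\phi_a^\dagger\phi_a\psi-2v_4\,\phi_+^\dagger\phi_-^\dagger\phi_-\phi_+-v_4'\sum_a\phi_a^\dagger\phi_a^\dagger\phi_a\phi_a .
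\end{aligned}\tag{2}
$$

Here $\psi$ annihilates a molecule, $\phi_\pm$ are dimer fields of the two chiralities, $\nabla_\pm=\partial_x\pm i\partial_y$, and $\nu$ is the renormalized detuning. The $\rho^{-3}$ tail of Eq. (1) is irrelevant in this expansion and contributes at relative order $k_F\sigma$.

At the momentum scale $k_F$, we write

$$
g^2=\frac{\pi}{s},\qquad (v_3,v_4',v_4)=\frac{\pi}{s}(w,y,z),\qquad s=\ln\frac{1}{k_F\sigma}+O(1).
$$

Negative $w$, $y$, and $z$ correspond to repulsion. With $\tau=\ln s$, Eqs. (6) and (8) of Ref. [13] become

$$
\begin{aligned}
dw/d\tau&=\tfrac23\left[(w-2)^2+4\right],\\
dy/d\tau&=2(w-2)-y+2y^2,\\
dz/d\tau&=2(w-2)-4-z+2z^2 .
\end{aligned}\tag{3}
$$

The first equation gives

$$
w=2-2\cot u,\qquad u=\tfrac43\ln(s/s_j),\qquad s_{j+1}=e^{3\pi/4}s_j .\tag{4}
$$

The pole at $s=s_j$ marks the binding momentum of the $j$th trimer. The overall scale of the $s_j$ depends on short-distance physics, and we leave it arbitrary.

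### A. Pairing gap and stability

Consider the chiral state $\langle\phi_+\rangle=\sqrt{n_B}$, and let $x=2n_B/n$ be the fraction of molecules in the dimer condensate. We take $s\gg1$ at fixed $0<x<1$. The quasiparticle spectrum is

$$
E_k^2=(k^2/2-\mu)^2+\lambda k^2,\qquad \lambda=4g^2n_B=x\varepsilon_F/s .
$$

Let $W$ be the matching energy, a fixed large multiple of $\varepsilon_F$. The fermionic vacuum energy is an elementary integral,

$$
\frac1{4\pi}\int_0^W\! d\epsilon\left[\epsilon-\mu-\sqrt{(\epsilon-\mu)^2+2\lambda\epsilon}\,\right]
\simeq-\frac{\mu^2}{4\pi}-\frac{\lambda W}{4\pi}-\frac{\lambda\mu}{4\pi}\left(\ln\frac{2W}{\lambda}-1\right),
$$

where terms of order $\lambda^2\ln\lambda$ are omitted. The term $\lambda W$ is already included in $\nu$. Adding the Hartree terms gives the grand potential per area,

$$
\Omega=\Omega_N(\mu)+(\nu-2\mu)n_B-\frac{\mu n_B}{s}\left[\ln\frac{Ws}{2\pi n_B}-1+\frac w2\right]-\frac{\pi y}{s}n_B^2 .\tag{5}
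$$

The normal part $\Omega_N=-\mu^2[1+O(1/s)]/4\pi$ contains the virtual-dimer energy of the Fermi sea, which is independent of $n_B$ at this order. Dimer fluctuations change the quasiparticle energies near the Fermi surface by a relative amount $O(s^{-3/4}\ln s)$ (Appendix B). These states carry a condensation energy of order $1/s$, so the remainder in Eq. (5) is $O(s^{-7/4}\ln s)$.

Stationarity in $n_B$ and the number equation give, at leading order, $\mu=\nu/2=(1-x)\varepsilon_F$. Minimizing $E_k$ then yields

$$
\Delta_0=\sqrt{2\lambda\mu}=\varepsilon_F\sqrt{\frac{2x(1-x)}{s}} .\tag{6}
$$

Since $\mu>0$, the state is in the topological phase [1].

To test its stability, we set $\phi_+=\sqrt{n_B}+b_+$ and $\phi_-=b_-$. At angle $\chi$ on the Fermi surface, the amplitude and phase fluctuations of the pair field are proportional to $A$ and $P$, where $A+iP=b_++b_-e^{-2i\chi}$. A static fluctuation of wave vector $\mathbf q$ costs

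$$
\begin{aligned}
\delta\Omega={}&\frac{q^2}{4}\sum_a|b_a|^2+\frac{2\mu}{s}\left\langle f_AA^2+f_PP^2\right\rangle_\chi\\
&-\frac{4\pi n_B}{s}\,y\,({\rm Re}\,b_+)^2-\frac{2\pi n_B}{s}(z-y)|b_-|^2 .
\end{aligned}\tag{7}
$$

The standard static BCS response functions are

$$
f_A=\frac{\sqrt{1+X^2}}{X}\,{\rm arcsinh}\,X,\qquad f_P=\frac{X}{\sqrt{1+X^2}}\,{\rm arcsinh}\,X,
$$

with $X=\mathbf k_\mu\cdot\mathbf q/2\Delta_0$ and $k_\mu=\sqrt{2\mu}$. They apply for $q\ll k_F$. At larger $q$, the positive kinetic term dominates.

Since $f_A\ge1$ and $f_P\ge0$, with equality at $q=0$, the uniform modes are the first to soften. The stiffnesses of ${\rm Re}\,b_+$ and $b_-$ are

$$
m_+=\frac{x\varepsilon_F}{s}\left[\frac{2(1-x)}{x}-y\right],\qquad
m_-=\frac{x\varepsilon_F}{2s}\left[\frac{2(1-x)}{x}-(z-y)\right].\tag{8}
$$

The homogeneous chiral state is therefore locally stable when

$$
\max\{{\rm Re}\,y,\ {\rm Re}(z-y)\}<\frac{2(1-x)}{x}.\tag{9}
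$$

Equation (5) also gives the sound velocity, $c^2=n\,d\mu/dn=m_+/4x$. Thus $m_+=0$ is the spinodal $c=0$ used in Ref. [6], while $m_-=0$ marks an instability toward admixture of the opposite chirality.

### B. Dimer repulsion beyond a trimer threshold

Stability now depends on $y$ and $z$. If rescattering is omitted from Eq. (3), so that $dw/d\tau=16/3$ and the $y^2$ term is absent, one finds $y\simeq(32/3)\ln s$. This is precisely the attractive two-loop term of Ref. [10]. Solving Eq. (3) in full performs the resummation left open there.

The substitution $y=\frac14-\frac23F'/F$, where the prime denotes $d/du$, linearizes the flow:

$$
F''=\left(\frac{9}{64}+\frac92\cot u\right)F .\tag{10}
$$

Its regular solution has a power series with radius of convergence $\pi$,

$$
\begin{aligned}
F_0={}&u+2.25u^2+1.7109u^3+0.5430u^4-0.0346u^5\\
&-0.0915u^6-0.0347u^7-0.0053u^8+0.0005u^9+0.0004u^{10}+\cdots .
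\end{aligned}
$$

Let $F_1=1+\frac92u\ln u+\cdots$ be a second real solution, so that $F_0'F_1-F_0F_1'=1$. For $0<u<\pi$, the physical solution is $F=F_1+hF_0$. The complex constant $h$ contains all four-body physics at shorter distances.

Unitarity restricts $h$. Because collisions can only remove dimers from the incoming channel, ${\rm Im}\,y\ge0$ just before the threshold. At the threshold, the channel dimer + dimer $\to$ trimer + molecule opens. There $dy/du\simeq-3/(u+i0)$, so ${\rm Im}\,y$ increases by $3\pi$. Appendix A shows that this jump is unchanged by the strong molecule–dimer scattering near the pole. Since ${\rm Im}\,y(0^+)=-\frac23{\rm Im}\,h$, we obtain

$$
{\rm Im}\,h\le-9\pi/2 .
$$

Define the real function $y_0=\frac14-\frac23F_0'/F_0$. The Wronskian gives

$$
y-y_0=\frac{2}{3F_0^2\,(h+F_1/F_0)} .
$$

The ratio $F_1/F_0$ is real, so $|h+F_1/F_0|\ge9\pi/2$. Consequently,

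$$
\boxed{\;|y-y_0(u)|\le r(u)\equiv\frac{4}{27\pi F_0^2(u)}\;}\tag{11}
$$

for every admissible $h$. This is an application of Weyl's circle construction [14]. Since $y_0$ is real, Eq. (11) also implies ${\rm Im}\,y\le r$.

**Table I.** Universal couplings and the radius $r$, evaluated from the Taylor series of Eq. (10) about $u=0$ and $u=\pi/2$.

| $u$ | $s/s_j$ | $w$ | $F_0$ | $y_0$ | $r$ |
|---|---|---|---|---|---|
| $\pi/4$ | 1.80 | 0 | 3.17 | $-1.53$ | $4.7\times10^{-3}$ |
| $3\pi/8$ | 2.42 | 1.17 | 7.70 | $-1.02$ | $8.0\times10^{-4}$ |
| $\pi/2$ | 3.25 | 2 | 14.4 | $-0.62$ | $2.3\times10^{-4}$ |
| $5\pi/8$ | 4.36 | 2.83 | 21.1 | $-0.16$ | $1.1\times10^{-4}$ |
| $3\pi/4$ | 5.85 | 4 | 21.9 | $0.64$ | $1.0\times10^{-4}$ |

The function $y_0$ is monotonic. Indeed, $R=F_0'/F_0$ has $R'<0$ near $u=0$. At any zero of $R'$, Eq. (10) would give $R''=-\frac92\csc^2u<0$, so $R'$ cannot reach zero from below. Hence $y_0$ increases up to the first zero of $F_0$.

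This zero lies at $u\simeq2.89$, or $0.19$ before the next threshold in $\ln s$. It reproduces the four-body resonance found numerically at $0.188$ in Ref. [13].

The coupling $z$ obeys Eq. (10) with $9/2$ added inside the parentheses and has the same threshold jump. Its regular solution $G_0\simeq u$ satisfies

$$
(G_0'F_0-G_0F_0')'=\tfrac92F_0G_0>0 .
$$

Thus $G_0>F_0$, and the corresponding regular coupling obeys $z_0<y_0$. Repeating the argument for Eq. (11) gives $|z-z_0|\le r$, and hence

$$
{\rm Re}(z-y)\le2r .\tag{12}
$$

Physically, the molecule–dimer interaction is repulsive at distances just beyond the size of a trimer. It generates a barrier between two dimers, which both stiffens the condensate and keeps the dimers from reaching the distances at which they recombine.

## III. Universal interaction and resonant phase diagram

We now apply this theory to Eq. (1). We first locate its resonance and then determine the stable region and the optimal gap.

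### A. Field-linked resonance in two dimensions

Write the $|m|=1$ radial wave function as $\xi\varphi(\xi)$, with $\xi=\sigma/\rho$. After an integration by parts, its energy is proportional to

$$
Q[\varphi]=\int_0^\infty d\xi\left[\xi^3\varphi'^2-\frac{\bar C_0}{2}\left(\xi^2-\frac{\xi^5}{2}\right)\varphi^2\right].
$$

For $\varphi=e^{-5\xi/2}$, we find $Q=0.06-0.00608\,\bar C_0$. A bound state therefore exists for $\bar C_0\ge9.87$.

Conversely, take $\bar C_0=9$ and $\varphi=\exp(-3\xi/2-9\xi^2/20)$. Then

$$
-\varphi''-\frac3\xi\varphi'-\frac92\left(\frac1\xi-\frac{\xi^2}{2}\right)\varphi=\left(1.35-2.7\xi+1.44\xi^2\right)\varphi>0 .
$$

A positive supersolution excludes bound states. Since $Q$ is affine in $\bar C_0$ and positive at $\bar C_0=0$, the first resonance satisfies

$$
9<\bar C_{\rm res}<9.87 .\tag{13}
$$

Higher odd partial waves bind only at larger coupling.

Normalize the zero-energy solution by $\varphi(0)=1$. Its radial norm within $\rho<1/k_F$ is $\sigma^2[s+O(1)]$. First-order perturbation theory then gives

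$$
\nu=\frac{K(\bar C_{\rm res}-\bar C_0)}{s\sigma^2},\qquad K=\frac{1}{\bar C_{\rm res}}\int_0^\infty\xi^3\varphi'^2\,d\xi>0 .\tag{14}
$$

The range $0<x<1$ corresponds to $0<\nu<2\varepsilon_F$. It lies entirely below the resonance, where no dimer is bound.

### B. Phase diagram of the universal model

Consider the density windows

$$
\pi/4\le u\le5\pi/8,\qquad\text{that is,}\qquad 1.80\,s_j\lesssim s\lesssim4.36\,s_j .\tag{15}
$$

Table I and the monotonicity of $y_0$ give $y_0<-0.15$ throughout each window. In particular $F_0$ increases there, so $r\le4.7\times10^{-3}$. Equations (11) and (12) then imply ${\rm Re}\,y<0$ and ${\rm Re}(z-y)<0.01$.

The stability criterion (9) therefore holds for every $x\le0.99$. **Within these windows, the gap can be tuned through its maximum without meeting a spinodal.** Later in each cycle, $y_0$ becomes positive and a spinodal appears at $x=2/(2+y_0)$. It restricts the optimum only when $y_0>2$.

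Equation (6) is maximal at $x=1/2$. For $\nu>2\varepsilon_F$, Eq. (5) gives an exponentially small condensate, and for $\nu<0$ the topological phase is lost. The low-density optimum in the windows (15) is thus

$$
\boxed{\;\frac{\Delta_{\max}}{\varepsilon_F}=\frac{1-\delta}{\sqrt{2s}},\qquad \bar C_{\rm res}-\bar C_0\simeq\frac{s\,(k_F\sigma)^2}{2K}\;}\tag{16}
$$

The correction $\delta$ arises from the virtual emission of soft dimers by a quasiparticle. Appendix B shows that $\delta=2^{-1/4}s^{-3/4}[\ln s+O(1)]$, and that at this order it is bounded by

$$
\delta_1=\frac2s\left(\frac s2\right)^{1/4}\left[\ln(32\sqrt s)+\pi-4\right].\tag{17}
$$

The next corrections are of order $1/s$. One of them, due to the finite extent of the Fermi sea, lowers $\delta_1$ to

$$
\delta_2=\delta_1-4(1+2\ln2)/s .
$$

We have not evaluated the other terms of this order. The difference between the two truncations indicates the uncertainty of the expansion.

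**Table II.** Optimal gap $\Delta_{\max}/\varepsilon_F$ for values of $s$ that fall in a stable window.

| $s$ | Leading order | With $\delta_1$ | With $\delta_2$ |
|---|---|---|---|
| 25 | 0.141 | 0.052 | 0.106 |
| 50 | 0.100 | 0.059 | 0.078 |
| 110 | 0.067 | 0.051 | 0.057 |

The comparison with Refs. [6,7] does not require knowledge of the three-body parameter. Successive windows are separated by a factor $e^{15\pi/32}\simeq4.36$ in $s$, so at least one window meets the interval $25\le s\le110$. Throughout this interval, even the more conservative truncation gives $\Delta_{\max}>0.05\,\varepsilon_F$, compared with $0.036$–$0.04\,\varepsilon_F$ at the previously known optimum.

At fixed low density the difference is much larger. The off-resonant gap scales as $\exp[-3\pi/(2\bar C_0k_F\sigma)]$ [2,3], whereas Eq. (16) decreases only as the inverse square root of a logarithm.

## IV. Resonant superfluidity in microwave-shielded molecules

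The resonant superfluid is metastable, since trimers and droplets have lower energy. The optimum of Ref. [6] is also defined by local stability, and a spinodal lies inside a coexistence region except at a critical point. The relevant question is therefore whether the state lives long enough.

With no bound dimer, ordinary three-body recombination is absent. The leading decay converts two condensed dimers into a trimer and a fast molecule. It occurs at a rate $2n_B^2\,{\rm Im}\,v_4'$ per area and removes four molecules. The loss rate per molecule is thus

$$
\Gamma=\frac{x^2\varepsilon_F}{s}\,{\rm Im}\,y\le\frac{x^2\varepsilon_F}{s}\,r(u).\tag{18}
$$

At the optimum, $\Gamma/\Delta_0\le r/\sqrt{8s}$. For $s\ge25$, this is below $4\times10^{-4}$ throughout the window and below $2\times10^{-5}$ at $u=\pi/2$. The rate is far smaller than the dimensional estimate of Ref. [12], which was made for atoms with deeply bound dimers available.

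Decay processes involving more particles correspond to irrelevant operators. They are suppressed by powers of $k_F$ divided by the binding momentum of the shallowest trimer, that is, by powers of $e^{-(s-s_j)}$.

The resonance also changes the microwave requirements. At fixed relative detuning, the dipolar coefficient is independent of the Rabi frequency $\Omega_\sigma$, while the core coefficient scales as $1/\Omega_\sigma$ [9]. Hence $\bar C_0\propto\Omega_\sigma^{1/3}$.

For NaK with a single microwave field, Ref. [6] obtains $\bar C_0=3$ at $\Omega_\sigma/2\pi=0.355$ MHz, a value too small for effective shielding. Equation (13) places the resonance at about $10$–$13$ MHz in the tight-confinement limit, comparable to the Rabi frequencies used for evaporative cooling [4]. Tight confinement is not essential at low density. A finite layer thickness changes only the resonance position, the constant $K$, the thresholds $s_j$, and the additive constant in $s$.

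There are two limitations. First, the values of $s$ in Table II correspond to unobservably low densities and absolute gaps. Realistic densities have $s$ of order a few, where Eq. (16) is only an extrapolation. Second, Eq. (1) omits inelastic transitions to other dressed states and the weak splitting of the two chiralities by a circular field [3]. Equations (3) apply only at energies above that splitting.

## V. Conclusions and outlook

We have shown that the spinodal optimum is not the largest locally stable gap of the universal microwave-shielded interaction. Just below its first resonance, each super-Efimov trimer generates a repulsion between dimers over the following range of densities. This repulsion is universal to within the radius in Eq. (11). It removes the spinodal, suppresses recombination, and allows a gap $\varepsilon_F/\sqrt{2s}$ at leading order.

The same calculation clarifies the conflicting predictions for resonant two-dimensional $p$-wave gases [10,11]. Stability depends periodically on $\ln\ln(1/k_F\sigma)$, and the two-loop instability is the first term in the expansion of this periodic flow. Whether the first window reaches experimental densities can be tested by three- and four-body calculations for Eq. (1), together with variational many-body calculations for $\bar C_0$ near $\bar C_{\rm res}$.

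## Appendix A: Absorption at a trimer threshold

For $|s-s_j|\lesssim1$, the coupling $v_3$ is of order unity and must be treated to all orders, while $g^2$ remains small. At order $g^2$, one incoming dimer splits into two molecules. These scatter repeatedly from the second dimer and then recombine.

At zero total energy, let the spectator molecule have momentum $q=e^\zeta$. The remaining molecule–dimer pair has reduced mass $2/3$ and energy $-2q^2/3$. Its zero-range amplitude is

$$
T(\zeta)=\frac{3\pi/2}{\zeta_j-\zeta+i0},
$$

which agrees with $-v_3$ near the pole of Eq. (4). The sum of all rescattering diagrams is proportional to

$$
\mathcal M=\langle S|\,(\zeta_j-\zeta-\mathcal K+i0)^{-1}|S\rangle .
$$

Here $S$ is the splitting amplitude. The kernel $\mathcal K$ is proportional to the $p$-wave projection of the exchange propagator $[q^2/2+p^2/2+(\mathbf p+\mathbf q)^2/4]^{-1}$.

With the measure $d\zeta$, both objects are scale invariant. The source is constant, because the vertex $gq$, the propagator $q^{-2}$, and the factor $q$ from the measure cancel. The kernel is a real, even convolution that decays as $e^{-2|\zeta-\zeta'|}$.

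After a Fourier transform in $\zeta$, we have $\zeta=i\partial_\omega$ and

$$
\zeta+\mathcal K=U\zeta U^\dagger,\qquad U(\omega)=\exp\left[i\int_0^\omega\mathcal K(\omega')\,d\omega'\right].
$$

The constant source is supported at $\omega=0$, where $U=1$. Thus ${\rm Im}\,\mathcal M$ equals its value without rescattering, which is the value obtained from Eq. (3) with $u\to u+i0$. This establishes the jump of $3\pi$ at leading order in $1/s$. Any change in the real part is absorbed into $h$.

## Appendix B: Fluctuation correction to the gap

A quasiparticle at the gap edge is shifted by virtual boson emission, as in the $s$-wave problem [15]. The dominant bosons have momenta $q\ll k_\mu$ tangent to the Fermi surface.

First assign them energies $\omega_a=q^2/4+m_a$. The vertex is $2gk_\mu$, and the squared coherence factor averages to $1/4$ over the two signs of the intermediate kinetic energy $\eta$. With $E=\sqrt{\eta^2+\Delta_0^2}$, second-order perturbation theory gives

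$$
\delta E=-\frac{g^2k_\mu}{4\pi^2}\sum_a\int dq\,d\eta\left[\frac{1}{E+\omega_a-\Delta_0}-\frac{1}{E+\omega_a+\Delta_0}\right].
$$

The second term is the Pauli blocking of a vacuum fluctuation. We use $\int dq\,(q^2/4+B)^{-1}=2\pi/\sqrt B$ and substitute $\eta=\Delta_0\sinh2t$. For $m_a\ll\Delta_0$, this yields

$$
\begin{aligned}
\delta E&=-\frac{2\sqrt{\mu\Delta_0}}{s}\sum_a\int_0^\infty dt\left[\frac{1}{\sqrt{\sinh^2t+m_a/2\Delta_0}}+{\rm sech}\,t-2e^{-t}\right]\\
&=-\frac{\sqrt{\mu\Delta_0}}{s}\sum_a\left[\ln\frac{32\Delta_0}{m_a}+\pi-4\right].
\end{aligned}\tag{B1}
$$

The logarithm comes from $\varepsilon_F/s\ll\omega_a\ll\Delta_0$, where the bosons are free. Its coefficient is therefore exact.

The true boson spectrum matters only for $\omega\sim\varepsilon_F/s$. We now show that it can only reduce the magnitude of Eq. (B1). In this region the quasiparticle couples only to the local amplitude $A$.

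Measure $\chi$ from the quasiparticle direction, so that $X\propto\sin\chi$, and write $b_a=\alpha_a+i\beta_a$. Equation (7) then separates into $\alpha^TK_A\alpha+\beta^TK_P\beta$. The amplitude propagator at imaginary frequency $i\omega$ is proportional to

$$
D=\mathbf e^T\left(K_A+\omega^2K_P^{-1}\right)^{-1}\mathbf e,\qquad \mathbf e=(1,1)^T .
$$

After integration over $\eta$, the shift is a negative multiple of $\int dq\int_0^\infty d\omega\,\omega^{-1/2}D$.

The two blocks differ by

$$
K_A-K_P=\frac{2\mu}{s}\begin{pmatrix}c_0&c_2\\c_2&c_4\end{pmatrix}-\frac{4\pi n_By}{s}\begin{pmatrix}1&0\\0&0\end{pmatrix},
$$

where $c_l=\langle(f_A-f_P)\cos l\chi\rangle_\chi$. To determine the sign, we use

$$
f_A-f_P=\int_0^1\frac{dt}{1+(1-t^2)X^2}.
$$

For each $t$, the coefficients of $1$, $\cos2\chi$, and $\cos4\chi$ defined in this way form a positive geometric sequence. The first matrix is therefore a sum of positive rank-one matrices. For $y\le0$, it follows that $K_P\le K_A$, and hence

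$$
D\le\mathbf e^TK_A\left(K_A^2+\omega^2\right)^{-1}\mathbf e .
$$

The frequency integral of the right-hand side is proportional to $\mathbf e^TK_A^{-1/2}\mathbf e$. Section II A gives $K_A\ge{\rm diag}(q^2/4+m_a)$, and the inverse square root reverses matrix inequalities. Thus Eq. (B1) bounds the magnitude of the shift.

At $x=1/2$ in the windows (15), Eq. (8) gives $m_+\ge\varepsilon_F/s$ and $m_-\ge\varepsilon_F/2s$, up to relative corrections of order $r$. Substitution into Eq. (B1) gives Eq. (17).

Finally, we restore the finite extent of the Fermi sea. Its effect comes from $q\sim k_\mu$, where the gap can be neglected. For $|\mathbf k|=k_\mu$, each chirality contributes to $\delta$ the residue correction

$$
\begin{aligned}
g^2\!\int_{k'<k_\mu}\!\frac{d^2k'}{(2\pi)^2}\frac{|\mathbf k-\mathbf k'|^2}{\left(2\mu+m_a-|\mathbf k-\mathbf k'|^2/4\right)^2}
&=\frac{8}{\pi s}\int_0^{\pi/2}\frac{\vartheta\cos^3\vartheta\,\sin\vartheta\,d\vartheta}{(\sin^2\vartheta+m_a/2\mu)^2}\\
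&\simeq\frac2s\left[\sqrt{\frac{2\mu}{m_a}}-1-2\ln2\right],
\end{aligned}
$$

where $|\mathbf k-\mathbf k'|=2k_\mu\cos\vartheta$. The square-root term is the gapless limit of the small-$q$ contribution already included above. The remaining constant, summed over both chiralities, gives $\delta_2-\delta_1=-4(1+2\ln2)/s$.
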